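\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\mf}{{\rm mf}}

\begin{document}

\title{Restoring spectral positivity in the gauge invariant superfluid path integral scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to calculate the response of a fermionic superfluid, to any loop order, so that it is gauge invariant, obeys the compressibility sum rule, and has nonnegative spectral weight. The existing path integral scheme, which expands about a saddle point that follows the vector potential, meets the first two requirements. We prove that it can fail the third at every order beyond BCS, because the $\ell$-loop kernel acquires poles of order $2\ell+1$. We replace it by a kernel built from equilibrium quantities alone. The new kernel has the same thermodynamics and the same expansion through $\ell$ loops, and it meets all three requirements exactly. The truncated thermodynamic potential need only give a positive definite static susceptibility. If that susceptibility has a negative eigenvalue, no positive theory can share this thermodynamics. At the Gaussian level we give a closed formula, and we control it uniformly in the volume in the presence of the Goldstone mode.
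\end{abstract}

\maketitle

Bragg spectroscopy of ultracold Fermi gases and optical probes of strongly correlated superconductors call for response theories that go beyond BCS. Three requirements constrain such a theory. Gauge invariance enforces charge conservation. The compressibility sum rule ties the static response to the equation of state. Finally, the spectral weight must be nonnegative, since a system in equilibrium cannot amplify a probe.

Anderson, Boyack, Wu and Levin~\cite{ABWL} showed how to meet the first two requirements at any order of the path integral. They solve the saddle point equation in the presence of the vector potential, and obtain response and thermodynamics from a single effective action. He~\cite{He} worked out the density and spin response at the Gaussian level along similar lines. Related functional methods are used for fluctuations above $T_c$~\cite{Boyack,Lundemo}.

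These two requirements are linear in the response kernel, so they survive truncation of the loop expansion. Positivity is an inequality, and it need not survive. Let $\epsilon$ count loops. We will show that the $\ell$-loop susceptibility behaves near a mean-field mode $\omega_0$ as
\begin{equation}
\chi_{[\ell]}(z)\simeq\frac{\epsilon^{\ell}\,\omega_0\,c_\ell}{(\omega_0-z)^{2\ell+1}},\qquad c_\ell>0,
\label{eq:pole}
\end{equation}
whenever that mode couples resonantly to a pair of modes. A nonnegative spectrum allows only simple poles. Equation~\eqref{eq:pole} is therefore a violation at every $\ell\geq1$, however small $\epsilon$ is. On-shell singularities that grow with the order are familiar from other finite temperature expansions~\cite{Essler}.

Positivity has been pursued mainly in electronic structure theory. One can complete a set of diagrams to a sum of squares~\cite{Uimonen}, recast a perturbation series as a Hermitian eigenvalue problem~\cite{Schirmer,Marie}, or fit a positive measure to a set of moments~\cite{Kruchinin}. These methods do not in general enforce both the Ward identity and agreement with a given thermodynamic potential.

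A further body of work projects the dynamics onto a set of operators. This includes the memory function method~\cite{Mori,Gotze}, variational theories built on a Lie algebra~\cite{Balian}, and extensions of the random phase approximation (RPA) that retain sum rules and Goldstone modes~\cite{Delion}. Tselyaev's subtraction method~\cite{Tselyaev} makes an extended RPA stable, but does so by resetting the static response to its RPA value.

To our knowledge, no earlier scheme meets all three requirements exactly while reproducing both the thermodynamics and the frequency dependent response to an arbitrary prescribed loop order. We construct one here. The projection we use is Mori's~\cite{Mori}. The goal of matching a series by a Hermitian problem comes from Ref.~\cite{Schirmer}, and the link between stability and real frequencies from Refs.~\cite{Thouless,Mermin}. What is new is a way of truncating the projected problem that preserves all of these properties together.

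\paragraph*{Path integral and loop expansion.--}

We consider spin-$\frac12$ fermions with $s$-wave attraction on an arbitrary finite lattice, at temperature $T=1/\beta>0$. Loops are counted by introducing $N=1/\epsilon$ flavors~\cite{Veillette,Nikolic}:
\begin{equation}
H=\sum_{f=1}^{N}H_0^f[A]-\epsilon g\sum_xP_x^\dagger P_x .
\end{equation}
Here $P_x=\sum_fp_x^f$, $p_x=c_{x\downarrow}c_{x\uparrow}$ and $g>0$. The physical model has $\epsilon=1$. The field $A=(\phi,a)$ enters through
\begin{equation}
H_0[A]=H_{\rm loc}+\sum_x\phi_xn_x+\sum_b\left(e^{ia_b}t_b+{\rm h.c.}\right),
\end{equation}
where the bilinear $H_{\rm loc}$ commutes with each density $n_x$ and contains the chemical potential $\mu$.

A link $b$ is of one of two kinds. It may be a hopping term, possibly spin dependent, from $x'$ to $x$, in which case we set $(\nabla\theta)_b=\theta_x-\theta_{x'}$. Or it may be a Josephson contact $t_b=-hp_x^\dagger$ to a reservoir of fixed phase, with $(\nabla\theta)_b=2\theta_x$. The contacts select the phase of the condensate and can be removed after the thermodynamic limit. Conjugating $H$ by $e^{i\theta\cdot n}$ sends $a\to a+\nabla\theta$. The field couples to $J=(n_x,j_b)$ with $j_b=i(t_b-t_b^\dagger)$, and the diamagnetic operator is $d_b=-(t_b+t_b^\dagger)$.

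After the Hubbard-Stratonovich transformation, $N$ multiplies the action. We assume a static saddle point $\Delta_x=g\langle p_x\rangle_\mf$ with positive definite Hessian. The thermodynamic potential and the response kernel per flavor are then formal series,
\begin{equation}
\Omega=\Omega_\mf+\epsilon\Omega_{\rm fl}+\dots,\quad K=K_\mf+\epsilon K_{\rm fl}+\dots .
\end{equation}
A subscript $[\ell]$ denotes truncation after $\epsilon^\ell$. Thus $K_{[\ell]}$ is the $\ell$-loop kernel of Ref.~\cite{ABWL}, and $\ell=1$ is its Gaussian fluctuation theory.

\paragraph*{Consistency conditions.--}

Write a kernel at complex frequency $z$ as $K(z)=D-\chi(z)$. The exact diamagnetic term is $D={\rm diag}(0,\langle d_b\rangle)$. For a real function $\theta$ on the sites, define the vectors $v=(\theta,0)$ and $w=(0,\nabla\theta)$. We call a kernel \emph{consistent at order $\ell$} if it has the following properties.

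(i) \emph{Positivity.} There is a positive semidefinite matrix measure $m$, with $m(-d\omega)=m(d\omega)^T$, such that
\begin{equation}
\chi(z)=\int\frac{\omega}{\omega-z}\,m(d\omega).
\label{eq:spectral}
\end{equation}
The value at zero Matsubara frequency is $K_{\rm st}=D-m(\mathbb{R})$. The dynamic structure factor is $\kappa(\omega)m(d\omega)\geq0$, where $\kappa(\omega)=\omega/(1-e^{-\beta\omega})$.

(ii) \emph{Gauge invariance.} For all $\theta$, $K(z)(izv+w)=0$ and $K_{\rm st}w=0$.

(iii) \emph{Thermodynamics.} $D=D_{[\ell]}$ and $K_{\rm st}=\partial^2\Omega_{[\ell]}/\partial A\,\partial A$.

Taking $\theta=1$ in (iii) gives the compressibility sum rule $v^TK_{\rm st}v=-\partial n/\partial\mu$, with $n=-\partial\Omega_{[\ell]}/\partial\mu$. The kernel $K_{[\ell]}$ satisfies (ii) and (iii).

Conditions (i) and (iii) imply that the static susceptibility
\begin{equation}
\chi^{\rm st}_{[\ell]}=D_{[\ell]}-\frac{\partial^2\Omega_{[\ell]}}{\partial A\,\partial A}
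\label{eq:stab}
\end{equation}
equals $m(\mathbb{R})$ and so is positive semidefinite. In particular, neither the compressibility nor the paramagnetic current susceptibility may be negative. Our main result is that, apart from the marginal case, this is the only obstruction.

\emph{Fix $\ell\geq0$ and $\epsilon>0$. If $\chi^{\rm st}_{[\ell]}$ has a negative eigenvalue, no consistent kernel exists. If it is positive definite, as it always is for small $\epsilon$, the kernel $\hat K$ of Eq.~\eqref{eq:Khat} is consistent. Moreover, at every nonreal $z$,}
\begin{equation}
\hat K(z)=K_{[\ell]}(z)+O(\epsilon^{\ell+1})\qquad(\epsilon\to0).
\label{eq:accuracy}
\end{equation}

\paragraph*{Fluctuations about the saddle point.--}

Let $\eta=\epsilon^{1/2}$. To each single-flavor bilinear $X$, normal or anomalous, we associate the fluctuation operator~\cite{Goderis}
\begin{equation}
\xi_X=\eta\sum_f\left(X^f-\langle X\rangle_\mf\right).
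\end{equation}
These obey $[\xi_X,\xi_Y]=\langle[X,Y]\rangle_\mf+\eta\,\xi_{[X,Y]}$. With $y_x=\xi_{p_x}$, the Hamiltonian at $A=0$ is
\begin{equation}
H=\sum_fH_\mf^f-g\sum_xy_x^\dagger y_x+{\rm const},
\label{eq:Hshift}
\end{equation}
where $H_\mf=H_0-\sum_x(\Delta_xp_x^\dagger+{\rm h.c.})$. The Liouvillian $\Li=[H,\,\cdot\,]$ acts exactly as $\Li\xi_X=\Li_0\xi_X+\eta\Lambda_X$, with
\begin{align}
\Li_0\xi_X&=\xi_{[H_\mf,X]}-g\sum_x\langle[p_x,X]\rangle_\mf\,y_x^\dagger\nonumber\\
&\quad-g\sum_x\langle[p_x^\dagger,X]\rangle_\mf\,y_x,\label{eq:L0}\\
\Lambda_X&=-g\sum_x\left(y_x^\dagger\,\xi_{[p_x,X]}+\xi_{[p_x^\dagger,X]}\,y_x\right).\label{eq:Lambda}
\end{align}
The linear part $\Li_0$ is time dependent BCS theory. The quadratic part couples one mode to two, and it vanishes for $X=n_x$.

Let $\Po_k$ be the span of the symmetrized monomials of degree $1$ to $k$ in the $\xi$'s. Constants drop out of everything below and are ignored. After reordering, $\Li=\sum_j\eta^j\Li_j$ with
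\begin{equation}
\Li_0\Po_k\subset\Po_k,\qquad\Li_j\Po_k\subset\Po_{k+1}.
\label{eq:grading}
\end{equation}
We use the Kubo-Mori product $(O|O')=\int_0^\beta d\tau\,\langle O^\dagger(\tau)O'\rangle_c$, which is a static susceptibility and satisfies $(O|\Li O')=\langle[O^\dagger,O']\rangle$. The Supplemental Material shows that such identities hold at each order in $\eta$. It also shows that the leading term $(\cdot|\cdot)_0$ is positive definite on every $\Po_k$.

\paragraph*{Poles of the truncated kernel.--}

Let $\xi$ be the fluctuation of a density or a current. Let $\Pi$ project onto the eigenspace of $\Li_0$ with frequency $\omega_0\neq0$, and put $\mathcal{T}=\Pi\Li_1\Pi$. The Supplemental Material derives Eq.~\eqref{eq:pole} with
\begin{equation}
c_\ell=\|\mathcal{T}^\ell\,\Pi\xi\|_0^2 ,
\end{equation}
and shows that \emph{if $\mathcal{T}\Pi\xi\neq0$, then $K_{[\ell]}$ violates positivity for every $\ell\geq1$ and every $\epsilon>0$.} No other analytic continuation of its Matsubara values avoids this.

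The mechanism is simple. At $T>0$ the quasiparticle occupations are zero modes of $\Li_0$. A mode whose frequency depends on them is broadened by an amount of order $\eta$, and expanding the broadened line in $\eta$ produces poles of ever higher order. We verify in closed form that this occurs for a single site with a contact, at $\mu=0$ and for all $g,h,T>0$. On any lattice of such sites the violation persists at sufficiently weak hopping.

\paragraph*{Response functions at arbitrary order.--}

Choose a Hermitian basis $O_a$ of $\Po_{\ell+1}$ that begins with the operators $\xi_J$. Label these by $E$ and the remaining ones by $F$. The only inputs are two equilibrium matrices,
\begin{equation}
\sS_{ab}=(O_a|O_b),\qquad\sC_{ab}=\langle[O_a,O_b]\rangle .
\end{equation}
They are second and first derivatives of the thermodynamic potential with respect to static sources. The matrix $\sS$ is real symmetric, while $\sC$ is imaginary and antisymmetric.

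Truncate both after $\eta^{2\ell+1}$ and call the results $\tilde\sS$ and $\hat\sC$. Correlators of two $\xi$'s contain only even powers of $\eta$, so $\tilde\sS_{EE}=\chi^{\rm st}_{[\ell]}$. Suppose this block is positive definite. The full matrix $\tilde\sS$ may still fail to be, and we repair it without changing any of its $E$ rows or columns. Let
\begin{equation}
W=\tilde\sS_{FF}-\tilde\sS_{FE}\tilde\sS_{EE}^{-1}\tilde\sS_{EF},
\end{equation}
and let $W_0>0$ be its value at $\eta=0$. Define $\hat\sS$ to agree with $\tilde\sS$ except for
\begin{align}
\hat\sS_{FF}&=\tilde\sS_{FE}\tilde\sS_{EE}^{-1}\tilde\sS_{EF}\nonumber\\
&\quad+W_0^{1/2}\max\left(W_0^{-1/2}WW_0^{-1/2},\tfrac12\right)W_0^{1/2},
\label{eq:complete}
\end{align}
where the maximum acts on eigenvalues. Then $\hat\sS>0$, because its $EE$ block and the Schur complement of that block are both positive. For small $\eta$ nothing is changed and $\hat\sS=\tilde\sS$.

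The new kernel is $\hat K(z)=D_{[\ell]}-\hat\chi(z)$, with
\begin{equation}
\hat\chi(z)=\left[\hat\sS+z\,\hat\sS\,(\hat\sC-z\hat\sS)^{-1}\hat\sS\right]_{EE}.
\label{eq:Khat}
\end{equation}
To check (i), let $\mathcal{E}(d\omega)$ be the spectral resolution of the Hermitian matrix $\hat\sS^{-1/2}\hat\sC\,\hat\sS^{-1/2}$. Equation~\eqref{eq:Khat} takes the form of Eq.~\eqref{eq:spectral} with
\begin{equation}
m(d\omega)=\left[\hat\sS^{1/2}\mathcal{E}(d\omega)\,\hat\sS^{1/2}\right]_{EE}\geq0 .
\end{equation}
Antisymmetry of $\hat\sC$ gives $m(-d\omega)=m(d\omega)^T$. The total weight is $m(\mathbb{R})=\chi^{\rm st}_{[\ell]}$, which is condition (iii).

The accuracy, Eq.~\eqref{eq:accuracy}, is proved in the Supplemental Material. By Eq.~\eqref{eq:grading}, the equation of motion can be solved within $\Po_{\ell+1}$ up to a residual of order $\eta^{\ell+1}$. Equation~\eqref{eq:Khat} is a stationary expression, so its error is the square of that residual. For $\ell=0$ there is no residual, and $\hat K$ is the gauge invariant BCS kernel.

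\paragraph*{Gauge invariance and sum rules.--}

Gauge covariance of $H$ gives the operator identities
\begin{equation}
\Li\xi_{\theta\cdot n}=i\xi_{j\cdot\nabla\theta},\qquad[j_b,\theta\cdot n]=i\,d_b(\nabla\theta)_b .
\end{equation}
Regard $v$ and $w$ as vectors with vanishing $F$ components. These identities then read $\sC v=i\sS w$ and $(\sC v)_E=iDw$. They are linear, with coefficients independent of $\eta$, so they survive truncation. They involve only the $E$ columns of $\sS$, so they also survive Eq.~\eqref{eq:complete}:
\begin{equation}
\hat\sC v=i\hat\sS w,\qquad(\hat\sS w)_E=D_{[\ell]}w .
\label{eq:staticWard}
\end{equation}
The second relation is $\hat K_{\rm st}w=0$. The first gives $(\hat\sC-z\hat\sS)v=i\hat\sS(izv+w)$, and hence
\begin{equation}
\hat\chi(z)(izv+w)=\left[\hat\sS(izv+w)-iz\hat\sS v\right]_E=D_{[\ell]}w .
\end{equation}
Since $D_{[\ell]}v=0$, this is condition (ii). It holds exactly, including at $\epsilon=1$.

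The $f$-sum rule follows in the same way. For the density measure $m_\theta=v^Tmv$,
\begin{equation}
\mathcal{F}_\theta\equiv\int\omega^2\,m_\theta(d\omega)=v^T\hat\sC\hat\sS^{-1}\hat\sC v=w^TD_{[\ell]}w .
\end{equation}
Positivity now turns the two sum rules into bounds of the Harris type~\cite{Harris}. Let $\chi_\theta=v^T\chi^{\rm st}_{[\ell]}v$. The static structure factor is $\mathcal{S}_\theta=\int\frac{\omega}{2}\coth\frac{\beta\omega}{2}\,m_\theta(d\omega)$. Using $1\leq x\coth x\leq1+x^2/3$, we find
\begin{equation}
T\chi_\theta\leq\mathcal{S}_\theta\leq T\chi_\theta+\frac{\mathcal{F}_\theta}{12T}.
\end{equation}
For a normalized plane wave and finite-range hopping, $\mathcal{F}_\theta=O(q^2)+O(h)$. Long wavelength density fluctuations are therefore fixed by the static susceptibility of the same $\Omega_{[\ell]}$.

\paragraph*{Gaussian fluctuations.--}

For $\ell=1$ the two-mode operators can be eliminated. Take $\hat\sS$ and $\hat\sC$ on $\Po_1$ only, to order $\epsilon$, and apply Eq.~\eqref{eq:complete} there. These matrices are derivatives of $\Omega_\mf+\epsilon\Omega_{\rm fl}$ with respect to static bilinear sources.

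Let $u_\alpha$ be orthonormal eigenvectors of $\Li_0$ in $\Po_1$, with frequencies $\omega_\alpha$. For each basis element $\xi_a$, write Eq.~\eqref{eq:Lambda} at $\eta=0$ as $\sum_{\alpha\gamma}\Lambda^a_{\alpha\gamma}u_\alpha u_\gamma$ with symmetric coefficients. Define
\begin{equation}
M_{ab}(z)=2\sum_{\alpha\gamma}\frac{\kappa(\omega_\alpha)\kappa(\omega_\gamma)}{\kappa(\omega_\alpha+\omega_\gamma)}\,
\frac{\overline{\Lambda^a_{\alpha\gamma}}\,\Lambda^b_{\alpha\gamma}}{\omega_\alpha+\omega_\gamma-z}.
\label{eq:M}
\end{equation}
Then \emph{the susceptibility}
\begin{equation}
\hat\chi(z)=\left[\hat\sS+z\,\hat\sS\left(\hat\sC-z\hat\sS-\epsilon M(z)\right)^{-1}\hat\sS\right]_{EE}
\label{eq:Gauss}
\end{equation}
\emph{gives a kernel that is consistent at order one and equals $K_\mf+\epsilon K_{\rm fl}+O(\epsilon^2)$.} The matrix $M$ describes the decay of one mode into two and scattering off thermal modes. It is built entirely from mean-field quantities. Thus the static Gaussian theory and Eq.~\eqref{eq:M} together determine the full frequency dependence of the self-energy, Maki-Thompson and Aslamazov-Larkin terms of Refs.~\cite{ABWL,He}.

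This result is not restricted to finite systems. Consider a homogeneous, time reversal invariant superfluid in three or more dimensions, with positive mean-field stiffness and no other soft pair mode. The Supplemental Material shows that \emph{at each wave vector $\mathbf q\neq0$, both the range of $\epsilon$ in which stability is guaranteed and the $O(\epsilon^2)$ remainder are uniform as the volume diverges and the contacts are then removed.}

\paragraph*{Discussion.--}

We have constructed a response theory which (1) has the gauge invariance, thermodynamics and loop expansion of Ref.~\cite{ABWL} at any chosen order, and (2) has a nonnegative spectrum. Whether such a theory exists is decided, except in the marginal case, by the static matrix in Eq.~\eqref{eq:stab}. This also gives a test for a fluctuation equation of state. If that matrix has a negative eigenvalue, no treatment of the dynamics can make the theory physical.

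There are limits to what has been shown. The loop expansion is treated as a formal series, as in Ref.~\cite{ABWL}. We make no claim about its convergence or its numerical accuracy at $\epsilon=1$, where the stability condition must be checked case by case. We work on a lattice at $T>0$, and uniformity in the volume has been established only at the Gaussian level. Within these limits, Eq.~\eqref{eq:Gauss} supplies a structure factor for comparison with Bragg spectra that is tied exactly to the Gaussian equation of state.

\begin{thebibliography}{99}
\bibitem{ABWL} B. M. Anderson, R. Boyack, C.-T. Wu, and K. Levin, Phys. Rev. B \textbf{93}, 180504(R) (2016); arXiv:1602.03525.
\bibitem{He} L. He, Ann. Phys. \textbf{373}, 470 (2016); arXiv:1602.06502.
\bibitem{Boyack} R. Boyack, Phys. Rev. B \textbf{98}, 184504 (2018).
\bibitem{Lundemo} S. D. Lundemo and A. Sudb{\o}, arXiv:2601.04308.
\bibitem{Essler} F. H. L. Essler and R. M. Konik, arXiv:0907.0779.
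\bibitem{Uimonen} A.-M. Uimonen, G. Stefanucci, Y. Pavlyukh, and R. van Leeuwen, Phys. Rev. B \textbf{91}, 115104 (2015); arXiv:1503.02158.
\bibitem{Schirmer} J. Schirmer, Phys. Rev. A \textbf{26}, 2395 (1982).
\bibitem{Marie} A. Marie, J. T\"olle, and P.-F. Loos, arXiv:2606.04285.
\bibitem{Kruchinin} S. Yu. Kruchinin, arXiv:2605.26887.
\bibitem{Mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{Gotze} W. G\"otze and P. W\"olfle, Phys. Rev. B \textbf{6}, 1226 (1972).
\bibitem{Balian} R. Balian and M. V\'en\'eroni, Ann. Phys. \textbf{362}, 838 (2015).
\bibitem{Delion} D. S. Delion, P. Schuck, and M. Tohyama, arXiv:1601.03495.
\bibitem{Tselyaev} V. I. Tselyaev, Phys. Rev. C \textbf{88}, 054301 (2013); arXiv:1308.1429.
\bibitem{Thouless} D. J. Thouless, Nucl. Phys. \textbf{21}, 225 (1960).
\bibitem{Mermin} N. D. Mermin, Ann. Phys. \textbf{21}, 99 (1963).
\bibitem{Veillette} M. Y. Veillette, D. E. Sheehy, and L. Radzihovsky, Phys. Rev. A \textbf{75}, 043614 (2007).
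\bibitem{Nikolic} P. Nikoli\'c and S. Sachdev, Phys. Rev. A \textbf{75}, 033608 (2007).
\bibitem{Goderis} D. Goderis, A. Verbeure, and P. Vets, Probab. Theory Relat. Fields \textbf{82}, 527 (1989).
\bibitem{Harris} A. B. Harris, J. Math. Phys. \textbf{8}, 1044 (1967).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

\section*{LOOP EXPANSION}

\subsection*{Identities at each order}

For polynomials $O,O'$ in the $\xi$'s and a nonzero bosonic Matsubara frequency $z=i\nu$, define $R_{O,O'}$ by
\begin{equation}
\chi_{O,O'}(z)=\int_0^\beta d\tau\,e^{z\tau}\langle O^\dagger(\tau)O'\rangle_c=(O|O')+zR_{O,O'}(z).
\end{equation}
Integration by parts in $\tau$ and cyclicity of the trace give, for every $N$,
\begin{equation}
(O|\Li O')=(\Li O|O')=\langle[O^\dagger,O']\rangle,\qquad
R_{O,(\Li-z)O'}=R_{(\Li-\bar z)O,O'}=(O|O').
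\label{eq:S-id}
\end{equation}
We need these identities, and the operator identities of the main text, to hold for each coefficient of the loop expansion.

To see that they do, multiply the term $g\sum_xy_x^\dagger y_x$ in Eq.~\eqref{eq:Hshift} by $\lambda$, keep $H_\mf$ fixed, and expand in $\lambda$. Different flavors are independent in the mean-field state. A connected mean-field function of $k\geq2$ operators $\xi$ is therefore $\eta^{k-2}$ times a single fermion loop with $k$ legs, and the one-point function vanishes. Each coefficient of $\lambda^n$ is thus a polynomial in $\eta$. An identity valid for every $N$ then holds separately for each coefficient of $\lambda^n\eta^k$.

At a fixed power of $\eta$ there are finitely many diagrams once the two-leg loops are summed into chains. Write $y=y_1-iy_2$ with $y_{1,2}$ Hermitian. The chain is
\begin{equation}
\Gamma_\lambda(i\nu)=2\lambda g\left[1-2\lambda g\,\chi^{yy}_\mf(i\nu)\right]^{-1},
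\end{equation}
and the two ends of each bare interaction line keep the order $y^\dagger y$. These are the diagrams of the Hubbard-Stratonovich loop expansion, and $\Gamma\equiv\Gamma_1$ is the pair propagator. The dependence of the saddle point on $A$ in Ref.~\cite{ABWL} generates the chains attached to external vertices and the tadpoles.

The assumed positivity of the saddle point Hessian is the statement $2g\chi^{yy}_\mf(0)<1$. By the spectral representation, the Hermitian part of $\chi^{yy}_\mf(i\nu)$ is at most $\chi^{yy}_\mf(0)$. Hence $\Gamma_\lambda$ is analytic in a neighborhood of $0\leq\lambda\leq1$. Because $\chi^{yy}_\mf=O(1/\nu)$, in imaginary time $\Gamma_\lambda$ is a delta function plus a bounded function. The fermion loops are bounded as well. Every diagram is therefore analytic in $\lambda$ in that neighborhood, and the identities extend to $\lambda=1$.

Each interaction line has two ends. The power of $\eta$ in a correlator therefore has the same parity as the total number of $\xi$'s in it. In particular, $\sS$, $\sC$ and $\chi$ are series in $\epsilon$ on $\Po_1$.

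\subsection*{Leading order}

At order $\eta^0$ only two-leg loops occur, so Wick's theorem holds with the resummed two-point function. On $\Po_1$,
\begin{equation}
(\xi_X|\xi_X)_0=(X|X)_\mf+(X|y)_\mf\,\Gamma(0)\,(y|X)_\mf\geq(X|X)_\mf ,
\label{eq:S-S0}
\end{equation}
where $y$ stands for the Hermitian components of the pair operators. The right side is positive for every nonconstant $X$, since a Gibbs state has full rank. This also shows that $\chi^{\rm st}_{[\ell]}>0$ for small $\epsilon$.

By Eq.~\eqref{eq:S-id}, $\Li_0$ is self-adjoint with respect to this product. It has orthonormal eigenvectors $u_\alpha$ with real frequencies $\omega_\alpha$. The equation of motion and the normalization give
\begin{equation}
\langle u_\alpha^\dagger(\tau)u_\gamma\rangle_0=\delta_{\alpha\gamma}\,\kappa(\omega_\alpha)\,e^{-\omega_\alpha\tau}.
\label{eq:S-prop}
\end{equation}
The Wick products $:\!u_{\alpha_1}\cdots u_{\alpha_r}\!:$ with $1\leq r\leq k$ form a basis of $\Po_k$. They are eigenvectors of $\Li_0$ with frequency $\sum_i\omega_{\alpha_i}$. By Wick's theorem they are mutually orthogonal, and
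\begin{equation}
\left\|:\!u_{\alpha_1}\cdots u_{\alpha_r}\!:\right\|_0^2=\Big(\prod_\alpha r_\alpha!\Big)\frac{\prod_i\kappa(\omega_{\alpha_i})}{\kappa\left(\sum_i\omega_{\alpha_i}\right)}>0,
\label{eq:S-norm}
\end{equation}
where $r_\alpha$ is the multiplicity of $\alpha$. Thus $(\cdot|\cdot)_0$ is positive definite on $\Po_k$, and $\Li_0$ is diagonalizable there with real spectrum.

\section*{GENERAL RESPONSE KERNEL}

\subsection*{Expansion of the resolvent}

For $\xi\in\Po_1$ and nonreal $z$, define
\begin{equation}
\psi_0=(\Li_0-z)^{-1}\xi,\qquad
\psi_k=-(\Li_0-z)^{-1}\sum_{j=1}^{k}\Li_j\psi_{k-j}.
\label{eq:S-rec}
\end{equation}
By Eq.~\eqref{eq:grading}, $\psi_k\in\Po_{k+1}$. The sum $\psi=\sum_{k\leq\ell}\eta^k\psi_k$ therefore lies in $\Po_{\ell+1}$, and
\begin{equation}
\xi=(\Li-z)\psi+\eta^{\ell+1}\varrho ,
\label{eq:S-res}
\end{equation}
where $\varrho$ is a polynomial in $\eta$ and the $\xi$'s. For any $\xi'\in\Po_1$, Eq.~\eqref{eq:S-id} gives
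\begin{equation}
R_{\xi',\xi}=(\xi'|\psi)+\eta^{\ell+1}R_{\xi',\varrho}.
\label{eq:S-one}
\end{equation}
Since $\ell$ is arbitrary, each coefficient of $R_{\xi',\xi}$ is a rational function of $z$ that has only real poles and vanishes at infinity. This defines the continuation of $K_{[\ell]}$ away from the Matsubara frequencies.

\subsection*{Accuracy of the new kernel}

Construct $\psi'$ and $\varrho'$ in the same way from $\xi'$ and $\bar z$. Substituting for $\xi'$ in the last term of Eq.~\eqref{eq:S-one} gives $R_{\xi',\varrho}=(\psi'|\varrho)+\eta^{\ell+1}R_{\varrho',\varrho}$. Using Eq.~\eqref{eq:S-res} once more,
\begin{equation}
R_{\xi',\xi}=(\xi'|\psi)+(\psi'|\xi)-(\psi'|(\Li-z)\psi)+O(\eta^{2\ell+2}).
\label{eq:S-stat}
\end{equation}

Now represent elements of $\Po_{\ell+1}$ by column vectors. Put $\sZ=\sC-z\sS$, for the moment without truncation. Its leading term is $\sS_0(\Li_0-z)$, which is invertible, so $\sZ^{-1}$ is a power series in $\eta$. Define $e=\sS\xi-\sZ\psi$ and $e'=\sS\xi'-\sZ^\dagger\psi'$. Expanding $e'^\dagger\sZ^{-1}e$ gives the matrix identity
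\begin{equation}
\xi'^\dagger\sS\sZ^{-1}\sS\xi=\xi'^\dagger\sS\psi+\psi'^\dagger\sS\xi-\psi'^\dagger\sZ\psi+e'^\dagger\sZ^{-1}e .
\end{equation}
The first three terms are those of Eq.~\eqref{eq:S-stat}. By Eq.~\eqref{eq:S-res}, $e_a=\eta^{\ell+1}(O_a|\varrho)$, and similarly for $e'$. Hence
\begin{equation}
R_{\xi',\xi}=\xi'^\dagger\sS\sZ^{-1}\sS\xi+O(\eta^{2\ell+2}).
\label{eq:S-gal}
\end{equation}

Truncating $\sS$ and $\sC$ after $\eta^{2\ell+1}$ changes the right side only at order $\eta^{2\ell+2}$. For small $\eta$, Eq.~\eqref{eq:complete} leaves $\tilde\sS$ unchanged. The function $\hat\chi$ is then analytic in $\eta$, and its Taylor coefficients through $\eta^{2\ell+1}$ agree with those of the loop expansion at every nonzero Matsubara frequency. Both sets of coefficients are rational in $z$, so they agree at all nonreal $z$. This proves Eq.~\eqref{eq:accuracy}.

\section*{POLES OF THE TRUNCATED KERNEL}

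\subsection*{General criterion}

Since $\Li_0$ is diagonalizable, induction on Eq.~\eqref{eq:S-rec} shows that $\psi_k$ has a pole of order at most $k+1$ at $\omega_0$. Its most singular term is
\begin{equation}
\frac{(-1)^k\,\mathcal{T}^k\Pi\xi}{(\omega_0-z)^{k+1}} .
\end{equation}
By Eq.~\eqref{eq:S-one}, the most singular term of $R_{\xi,\xi}$ through order $\eta^{2\ell}$ is therefore $\epsilon^\ell(\Pi\xi|\mathcal{T}^{2\ell}\Pi\xi)_0/(\omega_0-z)^{2\ell+1}$.

The operator $\mathcal{T}$ is symmetric. To see this, take $O,O'$ in the range of $\Pi$ and expand $(O|\Li O')=(\Li O|O')$ to first order in $\eta$:
\begin{equation}
(O|\Li_1O')_0+\omega_0(O|O')_1=(\Li_1O|O')_0+\omega_0(O|O')_1 .
\end{equation}
The coefficient of the pole is thus $c_\ell=\|\mathcal{T}^\ell\Pi\xi\|_0^2$, which proves Eq.~\eqref{eq:pole}.

For $k\geq1$ we have $\|\mathcal{T}^kO\|_0^2=(\mathcal{T}^{k-1}O|\mathcal{T}^{k+1}O)_0$. So $\mathcal{T}^{k+1}O=0$ implies $\mathcal{T}^kO=0$. It follows that $\mathcal{T}\Pi\xi\neq0$ implies $c_\ell>0$ for all $\ell\geq1$.

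Near a real pole of order greater than one, ${\rm Im}\,R$ takes both signs in the upper half plane. Condition (i), however, gives $R(z)=\int m(d\omega)/(\omega-z)$, whose imaginary part is nonnegative there.

Nor can a function of this form share the Matsubara values of the truncated $R$. The difference of the two would be bounded and analytic for ${\rm Im}\,z>1$, and would vanish at the Matsubara frequencies $i\nu_n$ in that region. Because $\sum_n1/\nu_n$ diverges, these zeros violate the Blaschke condition, and the difference would vanish identically.

\subsection*{A superconducting island}

Take one site with $H_0=-h(p+p^\dagger)$. Introduce the pseudospin $p^\dagger=s_1+is_2$, $n-1=2s_3$, and write $\xi_i=\xi_{s_i}$. Then $H_\mf=-Bs_1$ with
\begin{equation}
B=2h+2gs,\qquad s=\langle s_1\rangle_\mf=\tfrac12\tanh(\beta B/4).
\end{equation}
For $h>0$ there is a unique solution with $B>0$, by concavity of $\tanh$. It is stable: concavity gives $2g\,ds/dB<1$ in the amplitude direction, and $2gs/B<1$ in the phase direction.

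Equations~\eqref{eq:L0} and \eqref{eq:Lambda} give
\begin{equation}
\Li_0\xi_1=0,\quad\Li_0\xi_2=-iB\xi_3,\quad\Li_0\xi_3=2ih\xi_2,\qquad
\Li_1\xi_2=-2ig\,\xi_1\xi_3,\quad\Li_1\xi_3=0 .
\end{equation}
The operator $u=\xi_3+i(\omega_0/B)\xi_2$ has frequency $\omega_0=\sqrt{2hB}$. The density fluctuation is $\xi=2\xi_3=u+u^\dagger$, so $\Pi\xi=u$. We find
\begin{equation}
\Li_1u=\frac{g\omega_0}{B}\,\xi_1(u+u^\dagger),\qquad
\mathcal{T}\Pi\xi=\frac{g\omega_0}{B}\,\xi_1u\neq0 .
\end{equation}
The density response of Ref.~\cite{ABWL} therefore violates positivity at every $\ell\geq1$.

The violation is a strict inequality, ${\rm Im}\,R(z)<0$, at some point of the upper half plane. At that point the loop coefficients depend continuously on the parameters of $H_0$. For given $\ell$ and $\epsilon$, the violation thus persists on any finite lattice of islands coupled by sufficiently weak hopping.

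\section*{GAUSSIAN FLUCTUATIONS}

\subsection*{Closed form}

Let $e_r$ be the normalized Wick products of two modes, with frequencies $\omega_r$, and set $G_{ra}=(e_r|\Lambda_a)_0$. By Eq.~\eqref{eq:S-norm}, Eq.~\eqref{eq:M} is $M(z)=G^\dagger\,{\rm diag}(\omega_r-z)^{-1}G$. Taking a Schur complement shows that Eq.~\eqref{eq:Gauss} is Eq.~\eqref{eq:Khat} for the enlarged matrices
\begin{equation}
\begin{pmatrix}\hat\sS&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\hat\sC&\eta G^\dagger\\ \eta G&{\rm diag}(\omega_r)\end{pmatrix}.
\label{eq:S-big}
\end{equation}
The first is positive definite and the second is Hermitian. In a Hermitian operator basis the second is also imaginary, because $\Li$ maps Hermitian operators to anti-Hermitian ones. Since $\Lambda_{n_x}=0$, we have $Gv=0$, so Eq.~\eqref{eq:staticWard} holds for the enlarged matrices. The proofs of (i)--(iii) in the main text then apply unchanged.

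For the accuracy, use Eq.~\eqref{eq:S-gal} with $\ell=1$. Subtract from each $e_r$ its projection onto $\Po_1$ in the full product $(\cdot|\cdot)$. This projection is $O(\eta)$, and removing it makes $\sS$ block diagonal. Because $\Li\xi_a=\Li_0\xi_a+\eta\Lambda_a$ with $\Li_0\xi_a\in\Po_1$, the remaining blocks of $\sZ$ are
\begin{equation}
\sZ_{21}=\eta G+O(\eta^2),\qquad\sZ_{12}=\eta G^\dagger+O(\eta^2),\qquad\sZ_{22}={\rm diag}(\omega_r-z)+O(\eta).
\end{equation}
The Schur complement on $\Po_1$ is then $\sC-z\sS-\epsilon M(z)+O(\eta^3)$. Both Eq.~\eqref{eq:Gauss} and the loop expansion are even in $\eta$, so they differ at order $\epsilon^2$.

\subsection*{Thermodynamic limit}

Consider a periodic hypercubic lattice of $V$ sites in three or more dimensions, at fixed $g$ and $T$. Let $H_0$ have finite range and be invariant under translations and time reversal. Place a contact $0<h\leq1$ on every site, and let the saddle point be real and uniform. We assume that for some $\delta>0$, independent of $V$ and $h$,
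\begin{equation}
1-2g\chi^{yy}_\mf(0,\mathbf p)\geq\delta\,(p^2+h),
\end{equation}
and that the amplitude entry of this matrix at $\mathbf p=0$ is at least $\delta$. This is the precise form of the stiffness assumption in the main text.

The construction splits into momentum sectors. We fix $\mathbf q\neq0$, and let $c$ denote constants that may depend on $\mathbf q$ but not on $V$ or $h$. Define
\begin{equation}
\gamma(\mathbf p)=\frac1{p^2+h},\qquad I_1=\frac1V\sum_{\mathbf p}\gamma(\mathbf p),\qquad I_2=\frac1V\sum_{\mathbf p}\gamma(\mathbf p)\gamma(\mathbf p+\mathbf q).
\end{equation}
Both sums remain bounded when $V\to\infty$ and then $h\to0$, because the singularities at $\mathbf p=0$ and $\mathbf p=-\mathbf q$ are separate and integrable.

The mean-field excitation frequencies are bounded by some $\omega_*$. For $\nu\neq0$, the Hermitian part of $2g\chi^{yy}_\mf(i\nu)$ is then at most $\omega_*^2/(\omega_*^2+4\pi^2T^2)<1$. Also $\|\chi^{yy}_\mf(i\nu)\|\leq c/|\nu|$. Hence $\Gamma(\tau,\mathbf p)$ is $2g\delta(\tau)$ plus a function bounded by $c\gamma(\mathbf p)$.

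A bilinear $X$ of definite momentum is specified by Nambu matrices $X_{\mathbf k}$, and we put $|X|^2=\sum_{\mathbf k}|X_{\mathbf k}|^2$. Since the bands are bounded and $T>0$, $(X|X)_\mf$ is bounded above and below by multiples of $|X|^2$. For momentum $\mathbf p$, Eq.~\eqref{eq:S-S0} then gives
\begin{equation}
c^{-1}|X|^2\leq\|\xi_X\|_0^2\leq c\,\gamma(\mathbf p)|X|^2 .
\label{eq:S-equiv}
\end{equation}
By Eq.~\eqref{eq:L0}, $\Li_0$ is bounded in the norm $|\cdot|$, so the $\omega_\alpha$ are uniformly bounded.

Write $\sS=\sS_0+\epsilon\sS^{(1)}+\dots$ and $\sC=\sC_0+\epsilon\sC^{(1)}+\dots$ on $\Po_1$. We now bound $\sS^{(1)}$, $\sC^{(1)}$ and $G$ in the sector $\mathbf q$. Fermion propagators are bounded, all time integrals are over $[0,\beta]$, and each pair vertex carries a factor $V^{-1/2}$. Attaching a static chain to an external vertex $X$ increases $|X|$ by at most a factor $c$. With the external vertices $X,Y$ dressed in this way, $\sS^{(1)}$ consists of the following diagrams.

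(a) A four-leg loop closed by one pair propagator. The self-energy terms are bounded by $cI_1\sum_{\mathbf k}|X_{\mathbf k}||Y_{\mathbf k}|$. The Maki-Thompson terms are bounded by $cV^{-1}\sum_{\mathbf k\mathbf p}\gamma(\mathbf p)|X_{\mathbf k}||Y_{\mathbf k+\mathbf p}|$. By the Cauchy-Schwarz inequality, both are at most $cI_1|X||Y|$.

(b) Two three-leg loops joined by two pair propagators. The loop containing $X$ is bounded by $cV^{-1}\sum_{\mathbf k}|X_{\mathbf k}|\leq cV^{-1/2}|X|$, and likewise for $Y$. These Aslamazov-Larkin terms are therefore at most $cI_2|X||Y|$.

(c) A three-leg loop attached to the one-loop shift of the gap. The source of this shift is bounded by $cI_1$ per site. Time reversal makes it a pure amplitude source and decouples amplitude from phase at $\mathbf p=0$, $\nu=0$. The shift is thus at most $cI_1/\delta$, and the diagram at most $cI_1|X||Y|$.

The same self-energy and shift bound the one-loop correction to the density matrix at each $\mathbf k$ by $cI_1$. The matrix element of $\sC^{(1)}$ is the corresponding correction to the expectation of $[X^\dagger,Y]$, so it is at most $cI_1|X||Y|$.

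Finally, in momentum space $\Lambda_X$ is a sum over $\mathbf p$ of products of two factors. One is a pair fluctuation of momentum $-\mathbf p$. The other is a $\xi_{X'}$ of momentum $\mathbf p+\mathbf q$, with $|X'|\leq cV^{-1/2}|X|$. Momentum conservation leaves a single sum over $\mathbf p$ in each Wick pairing. Equations~\eqref{eq:S-prop} and \eqref{eq:S-equiv} then give $\|\Lambda_X\|_0^2\leq cI_2|X|^2$.

By Eq.~\eqref{eq:S-equiv}, it follows that $\sS^{(1)}$, $\sC^{(1)}$ and $G$ have uniformly bounded operator norms in a basis with $\sS_0=1$. For $\epsilon\|\sS^{(1)}\|\leq\frac12$ we have $\tilde\sS\geq\frac12\sS_0$. The stability condition then holds in this sector. Also $W\geq\frac12W_0$, so Eq.~\eqref{eq:complete} changes nothing. The matrix inverted in Eq.~\eqref{eq:Gauss} is
\begin{equation}
(\Li_0-z)+\epsilon\left[\sC^{(1)}-z\sS^{(1)}-M(z)\right],\qquad
\|(\Li_0-z)^{-1}\|\leq\frac1{|{\rm Im}\,z|},\quad\|M(z)\|\leq\frac{\|G\|^2}{|{\rm Im}\,z|}.
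\end{equation}
Its Neumann series bounds the $O(\epsilon^2)$ remainder in terms of $z$ and these three norms only, which is the uniformity claimed in the main text.

The same bounds confine the frequencies of Eq.~\eqref{eq:S-big} to a fixed interval and bound the total weight of $m$. The measures therefore converge along subsequences as $V\to\infty$ and then $h\to0$. Every such limit satisfies (i)--(iii) and agrees with the Gaussian kernel through order $\epsilon$.

\end{document}
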